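\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{criterion}[theorem]{Criterion}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\f}{\boldsymbol{f}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dl}{\mathrm{d}\ell}

\title[Strip maps and their envelope]{Strip maps of large surfaces need not be convex, but their envelope is}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Once a waist is chosen on each arc of a bordered hyperbolic surface $S$, the strip map realizes the arc complex as a hypersurface in the space of infinitesimal deformations of $S$. Gu\'eritaud found waists making this hypersurface convex for the one-holed torus and the three-holed sphere. We prove that such waists exist for all metrics on $S$ if and only if $\chi(S)=-1$, whether or not $S$ is orientable. We also prove that, for every surface and every metric, the envelope of these hypersurfaces over all choices of waists is convex.
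\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact connected surface, orientable or not, with nonempty boundary and $\chi(S)<0$. An \emph{arc} is an isotopy class of essential properly embedded segments in $S$. The families of distinct, pairwise disjoint arcs are the cells of the \emph{arc complex} $\overline X$. The maximal families, called \emph{triangulations}, have $N:=-3\chi(S)$ arcs and cut $S$ into hexagons. A cell is \emph{filling} if its arcs cut $S$ into disks; it is then a face of only finitely many cells. The union $X$ of the open filling cells is an open $(N-1)$-ball \cite{harer,penner}.

Let $\mathcal T$ be the Teichm\"uller space of hyperbolic metrics on $S$ with geodesic boundary. The lengths of the arcs of any triangulation identify $\mathcal T$ with $\R_{>0}^N$. Fix a metric $g$ and put $V:=T_{[g]}\mathcal T$. The deformations that uniformly lengthen the closed geodesics $\gamma$ form an open convex cone
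$$\C:=\Big\{u\in V~:~\inf_\gamma\, \dl_\gamma(u)/\ell_\gamma>0\Big\}.$$
Danciger, Gu\'eritaud and Kassel parametrized this cone by the \emph{strip map} $\f_\p$, which depends on a choice $\p$ described below.

\begin{proposition}[\cite{dgk}]\label{prop:dgk}
For every $\p$, the map $\Psi_\p(t,x):=t\f_\p(x)$ is a homeomorphism from $\R_{>0}\times X$ onto $\C$.
\end{proposition}

\subsection{The strip map}
Represent each arc $\alpha$ by the geodesic segment of $(S,g)$ orthogonal to $\partial S$, and let $p$ be a point of this segment. Complete $S$ by funnels, cut along the geodesic containing $\alpha$, and glue in the region between two lines of $\mathbb H^2$ at distance $t$, with its narrowest cross-section at $p$. This construction is due to Thurston \cite{thurston}. The derivative of the resulting metric at $t=0$ is the \emph{unit strip} $\f(\alpha,p)\in V$, and $p$ is its \emph{waist}.

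A \emph{system of waists} $\p=(p_\alpha)$ consists of one point on each arc. The strip map is then
$$\f_\p:\overline X\to V,\qquad \f_\p\Big(\sum x_\alpha\alpha\Big):=\sum x_\alpha\,\f(\alpha,p_\alpha).$$
By Proposition \ref{prop:dgk}, the unit strips along the arcs of a triangulation form a basis of $V$, whatever their waists. Moreover $\f_\p(X)$ is the level set $\{F_\p=1\}$ of the continuous function $F_\p:\C\to\R_{>0}$ defined by $F_\p(t\f_\p(x)):=t$.

\subsection{Convex hypersurfaces}
A filling cell $\{\beta_1,\dots,\beta_{N-1}\}$ is called a \emph{wall}. It can be completed to a triangulation by exactly two arcs $\alpha,\alpha'$, each called the \emph{flip} of the other. Proposition \ref{prop:dgk} gives a relation, unique up to scale,
$$A\f_\p(\alpha)+A'\f_\p(\alpha')=\sum_{i=1}^{N-1}B_i\f_\p(\beta_i),\qquad A,A'>0.$$
The following conjecture originates in \cite{dgk}. We state it in the form given in \cite[Conjecture 1.2]{gue}.

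\begin{conjecture}\label{conj}
There is a system of waists $\p$ such that $A+A'<\sum B_i$ at every wall. Thus $\f_\p(X)$ is convex and bends away from the origin along every wall.
\end{conjecture}

Call $S$ \emph{small} if $\chi(S)=-1$, and \emph{large} otherwise. Gu\'eritaud \cite{gue} proved the conjecture for all metrics on the two orientable small surfaces. Later work on strip deformations, such as \cite{gp}, describes the cone $\C$ and its analogues for surfaces with spikes. Our first result determines all the surfaces for which the conjecture is true.

\begin{theorem}\label{thm:main}
Conjecture \ref{conj} holds for every hyperbolic metric on $S$ if and only if $S$ is small. If $S$ is large, there is a nonempty open set of metrics for which every system of waists has a wall with $A+A'>\sum B_i$.
\end{theorem}

The obstruction is that a single waist on $\alpha$ must suit all the triangulations containing $\alpha$. Our second result shows that convexity holds on every surface once this requirement is dropped. Let $\U\subset V$ be the set of all unit strips. An \emph{expression} of $u\in V$ is a finite sum $u=\sum x_k\f(\alpha_k,p_k)$ with $x_k>0$ and distinct pairs $(\alpha_k,p_k)$; the arcs may cross. Its \emph{weight} is $\sum x_k$.

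\begin{theorem}\label{thm:env}
Let $S$ and $g$ be arbitrary.
\begin{enumerate}
\item Every triangulation $\tau$ has a unique family of waists $(p^\tau_\alpha)_{\alpha\in\tau}$ such that the linear form equal to $1$ on the vectors $\f(\alpha,p^\tau_\alpha)$ is at least $1$ on $\U$. This form exceeds $1$ on $\f(\beta,q)$ for all other pairs $(\beta,q)$.
\item Every $u\in\C$ has a unique expression of maximal weight $F(u)$. Its arcs are distinct and form a filling cell. The function $F$ is concave and equals $\max_\p F_\p$.
\end{enumerate}
\end{theorem}

Thus the envelope $\{F=1\}$ of the hypersurfaces $\f_\p(X)$, as seen from the origin, is convex, and it contains a flat open simplex for each triangulation. We add some comments on Theorem \ref{thm:main}.
\begin{itemize}
\item Its positive half includes two surfaces not treated in \cite{gue}: the two-holed projective plane and the one-holed Klein bottle.
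\item The counterexamples are explicit. It suffices that some triangulation have a simple dual graph and arcs of length at most $1/4$.
\item Two questions are left open. We do not know whether the conjecture fails for \emph{every} metric on a large surface. Also, the formulation in \cite{dgk} permits arcs that are not orthogonal to $\partial S$ and waists in the funnels. The positive half of the theorem holds a fortiori in that setting, but our counterexamples do not cover this extra freedom.
\end{itemize}

\subsection{Plan}
Section \ref{sec:back} collects the tools, including a four-point inequality. Theorem \ref{thm:main} is proved in Section \ref{sec:large} for large surfaces and in Section \ref{sec:small} for small ones. Section \ref{sec:env} proves Theorem \ref{thm:env}.

\section{Background}\label{sec:back}

\subsection{The sine formula}
View the universal cover $\widetilde S$ as a closed convex subset of $\mathbb H^2$. Its \emph{boundary lines} $i,j,\dots$ are cyclically ordered and bound open half-planes $H_i,H_j,\dots$ outside $\widetilde S$. The \emph{chord} $ij$ is the common perpendicular segment of $i$ and $j$. Two distinct chords meet exactly when their ends are four alternating boundary lines, and we then say that they \emph{cross}. Arcs lift to chords, although a general chord need not project to a simple path.

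Let $ij$ be a lift of the arc $\alpha$, and let $\gamma$ be a primitive closed geodesic, possibly a component of $\partial S$. By \cite[\S2.1]{dgk},
\begin{equation}\label{eq:sine}
\dl_\gamma(\f(\alpha,p))=\sum_{\tilde\gamma}\sin\theta\,\cosh r .
\end{equation}
The sum is over the lifts $\tilde\gamma$ meeting $ij$. Here $\theta$ is the angle of intersection, and $r$ is the distance from the intersection point to the lifted waist.

\subsection{Arc complexes of small surfaces}\label{sec:arcs}
Take two copies of a right-angled hexagon, and glue each of three alternate sides to its copy. Call the resulting arc a \emph{mirror} if the gluing is the identity, and \emph{reversed} if the gluing exchanges the endpoints. With $0,1,2,3$ reversed arcs we obtain, respectively, the three-holed sphere, the two-holed projective plane, the one-holed Klein bottle and the one-holed torus.

Every metric on a small surface arises in this way. The involution $\iota$ exchanging the hexagons is therefore an isometry for all of them, and acts trivially on $\mathcal T$. Its lifts include the reflections in the lifts of mirrors, and the half-turns about the midpoints of the lifts of reversed arcs.

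Flipping a reversed arc gives a triangulation of the same kind, with the same involution; the new arc is reversed and has the same midpoint as the old one. Flipping a mirror gives a triangulation in which each hexagon is glued to itself, so that only the new arc can be flipped. Flips connect all triangulations, since $X$ is a ball. These two rules therefore describe the whole arc complex (compare \cite[\S6]{dgk}).

\subsection{Lorentzian geometry}
We use the hyperboloid model of $\mathbb H^2$ in $(\R^{2,1},\langle\cdot|\cdot\rangle)$. Let $v_i$ be the unit spacelike vector with $H_i=\{x:\langle x|v_i\rangle>0\}$. If the chord $ij$ has length $\ell$, then $\langle v_i|v_j\rangle=-\cosh\ell$. The point $p$ of $ij$ at distance $s$ from $i$, and the unit tangent vector at $p$ pointing towards $H_i$, are
\begin{equation}\label{eq:pK}
p=\frac{\cosh(\ell-s)\,v_i+\cosh(s)\,v_j}{\sinh\ell},\quad
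K_{ij}(p)=\frac{\sinh(\ell-s)\,v_i-\sinh(s)\,v_j}{\sinh\ell}.
\end{equation}
Each nonzero vector of $\R_{\ge0}v_i-\R_{\ge0}v_j$ is thus spacelike, and is a positive multiple of a unique $K_{ij}(p)$. We say that it \emph{represents} $p$. The midpoint of the chord is $(v_i+v_j)/(2\sinh\frac\ell2)$. It is represented by $v_i-v_j$, which has norm $2\cosh\frac\ell2$.

\begin{fact}\label{fact}
Let $ij$ be a chord of length $\ell$.
\begin{enumerate}
\item If a complete geodesic contained in $\widetilde S$ meets $ij$ at distance $h$ from $i$, with angle $\theta$, then $\sin\theta\geq1/\cosh h$.
\item The distance $h$ from $ij$ to any third boundary line satisfies $\sinh h\geq1/\sinh(\ell/2)$.
\end{enumerate}
\end{fact}

Indeed, (1) is the formula for the angle of parallelism. In (2), the third line lies beyond a geodesic asymptotic to both $i$ and $j$, and for that geodesic equality holds.

\begin{lemma}\label{lem:phi}
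For each linear form $L$ on $V$ there are vectors $\Phi_{ij}\in\R^{2,1}$ such that $\Phi_{ij}+\Phi_{jk}=\Phi_{ik}$ for all $i,j,k$, and
$$L(\f(\alpha,p))=\langle\Phi_{ij}|K_{ij}(p)\rangle$$
for every lift $ij$ of an arc $\alpha$. If $S$ is small, we may assume that $\Phi_{h(i)h(j)}=h\Phi_{ij}$ for every lift $h$ of $\iota$.
\end{lemma}

\begin{proof}
It is classical that the forms $\dl_\gamma$ span $V^*$, so first take $L=\dl_\gamma$ with $\gamma$ primitive. The lifts of $\gamma$ meeting $ij$ are those separating $H_i$ from $H_j$. Let $\Phi_{ij}$ be the sum of their unit normals $n$, oriented towards $H_i$. Additivity holds lift by lift. Since $\langle n|K_{ij}(p)\rangle=\sin\theta\cosh r$, the displayed formula is \eqref{eq:sine}. For the last assertion, use $\dl_\gamma=\dl_{\iota(\gamma)}$ to write $L$ as an $\iota$-invariant combination of the $\dl_\gamma$.
\end{proof}

Given $L$, we fix such a $\Phi$ and put $L(ij,p):=\langle\Phi_{ij}|K_{ij}(p)\rangle$ for \emph{every} chord. As a function of arclength along the chord, it satisfies $y''=y$.

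\subsection{Convexity criteria}
Given $\p$ and a triangulation $\tau$, let $L_\tau$ be the linear form equal to $1$ on $\f_\p(\alpha)$ for all $\alpha\in\tau$. If $\alpha'$ is the flip of $\alpha\in\tau$, then
\begin{equation}\label{eq:wall}
A'\,\big(L_\tau(\f_\p(\alpha'))-1\big)=\textstyle\sum B_i-A-A'.
\end{equation}
So the inequality of Conjecture \ref{conj} at this wall means $L_\tau(\f_\p(\alpha'))>1$.

\begin{criterion}\label{crit}
Suppose $A+A'\le\sum B_i$ at every wall. If $\dl_\gamma(u)\ge0$ for all closed geodesics $\gamma$, then $L_\tau(u)\ge0$ for every triangulation $\tau$.
\end{criterion}

\begin{proof}
By \eqref{eq:wall}, near the cone over an open wall, $F_\p$ is the minimum of the two adjacent linear forms. A generic segment in $\C$ meets the cones over finitely many cells, all of codimension at most $1$. Hence $F_\p$ is concave on generic segments, and by continuity on $\C$. It agrees with $L_\tau$ on an open set, so $L_\tau\ge F_\p>0$ on $\C$. Finally $u+\C\subset\C$, so $u\in\overline\C$.
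\end{proof}

Our positive results rest on the next lemma. The identity in its proof is a form of the parallelogram of Killing fields used in \cite{dgk,gue}. The idea of excluding crossings by a strict four-point inequality comes from work of Rote, Santos and Streinu \cite{rss} on planar point sets.

\begin{lemma}\label{lem:four}
Let the chords $13$ and $24$ cross at $o$, and let $p\in13$, $q\in24$. There are points $p_{ij}$ on the four \emph{sides} $12,14,32,34$ such that, for every $L$,
$$L(ij,p_{ij})\ge1\text{ on all four sides}\quad\Longrightarrow\quad L(13,p)>1\text{ or }L(24,q)>1.$$
If $p=q=o$ is the midpoint of both chords, then $p_{ij}$ is represented by $w_i-w_j$, where $w_i$ is the multiple of $v_i$ with $\langle w_i|o\rangle=-1$.
\end{lemma}

\begin{proof}
By \eqref{eq:pK} there are positive multiples $w_i$ of $v_i$ with $w_1+w_3=w_2+w_4=2o$. Choose $s_i\ge0$ with $s_1+s_3=s_2+s_4=1$ so that, writing $Y_{ij}:=s_jw_i-s_iw_j$, the vectors $\va:=Y_{13}$ and $\vb:=Y_{24}$ represent $p$ and $q$. Let $p_{ij}$ be the point represented by $Y_{ij}$, or any point if $Y_{ij}=0$. In the midpoint case all $s_i$ equal $1/2$, which gives the last assertion.

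Since $w_i-2s_io$ equals $\va,\vb,-\va,-\vb$ for $i=1,2,3,4$, we have
\begin{align*}
Y_{12}&=s_2\va-s_1\vb,& Y_{14}&=s_4\va+s_1\vb,\\
Y_{32}&=-s_2\va-s_3\vb,& Y_{34}&=-s_4\va+s_3\vb.
\end{align*}
Write $\Phi_{ij}=\phi_i-\phi_j$. Comparing the coefficients of each $\phi_i$ gives
$$\langle\Phi_{13}|\va\rangle+\langle\Phi_{24}|\vb\rangle=\sum_{\rm sides}\langle\Phi_{ij}|Y_{ij}\rangle,$$
that is, $\|\va\|L(13,p)+\|\vb\|L(24,q)=\sum\|Y_{ij}\|L(ij,p_{ij})$. It remains to prove that
$$\sum_{\rm sides}\|Y_{ij}\|>\|\va\|+\|\vb\|.$$

If $|\langle\va|\vb\rangle|<\|\va\|\|\vb\|$, then $\va,\vb$ span a Euclidean plane. As $Y_{14}-Y_{32}=\va+\vb$ and $Y_{12}-Y_{34}=\va-\vb$, the sum is at least $\|\va+\vb\|+\|\va-\vb\|>2\max(\|\va\|,\|\vb\|)$.

If $\langle\va|\vb\rangle\ge\|\va\|\|\vb\|$, then $\|x\va+y\vb\|\ge x\|\va\|+y\|\vb\|$ for $x,y\ge0$. Hence $\|Y_{14}\|+\|Y_{32}\|\ge\|\va\|+\|\vb\|$. Since $s_1+s_3=1$, one of $Y_{12},Y_{34}$ is nonzero, and so has positive norm. The case $\langle\va|\vb\rangle\le-\|\va\|\|\vb\|$ follows by exchanging the two pairs of sides.
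\end{proof}

\section{Proof of Theorem \ref{thm:main} for large surfaces}\label{sec:large}

\subsection{The metrics}
The dual graph of a triangulation is trivalent, with a vertex for each hexagon and an edge for each arc. It is \emph{simple} if it has no loops or multiple edges.

\begin{lemma}\label{lem:spine}
Every large surface has a triangulation with simple dual graph.
\end{lemma}

\begin{proof}
We must obtain $S$ by thickening a simple trivalent graph into disks and bands. There are five surfaces with $\chi=-2$. The planar thickening of the complete graph on four vertices is the four-holed sphere. Half-twisting the three bands at one vertex gives the two-holed torus. Half-twisting instead one band, two bands, or the three bands of a triangle gives the nonorientable surfaces with $3$, $2$ or $1$ boundary components.

If $\chi(S)\le-3$, cut $S$ along a nonseparating arc. By induction, the result is a thickening of a simple trivalent graph, and $S$ is recovered by attaching a band. Each boundary component runs along at least two distinct edges, so we can slide the feet of this band to the middles of two distinct edges. The new graph is simple and trivalent.
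\end{proof}

Fix such a triangulation $\tau_0$, and any metric in which its arcs have length at most $1/4$. These metrics form a set with nonempty interior. Suppose, for a contradiction, that a system of waists $\p$ satisfies $A+A'\le\sum B_i$ at every wall.

Say that a waist is \emph{near} an end of its arc if its distance to that end, along the arc, is less than $11/4$. Since $\sinh\frac{11}4<7.8<1/\sinh\frac18$, Fact \ref{fact}.(2) shows that an arc crossing an arc of $\tau_0$ has length greater than $11/2$. \emph{The waist of such an arc cannot be near both ends.}

\subsection{A constraint in each pentagon}
Choose a hexagon of $\tau_0$ and two of its three arcs. This hexagon and its neighbors across these two arcs are three distinct hexagons of $S$. Lift them to hexagons $012$, $023$, $034$, where $0,1,2,3,4$ are boundary lines in cyclic order and $023$ lifts the chosen hexagon. Their union $\Pi$ is bounded by five boundary segments and by the five sides $01,12,23,34,40$. Its interior embeds in $S$.

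\begin{lemma}\label{lem:pent}
The waist of $13$ is near $3$, or the waist of $14$ is near $4$.
\end{lemma}

\begin{proof}
Suppose not. Replacing $02,03$ by $13,14$ gives a triangulation $\tau$. Write $\f_{ij}$ for the value of $\f_\p$ on the arc with lift $ij$, and put
$$u:=1.04\,(\f_{01}+\f_{12})-0.96\,(\f_{23}+\f_{34}+\f_{40})+0.35\,(\f_{13}+\f_{14}).$$
Some sides of $\Pi$ may project to the same arc. In any case,
$$L_\tau(u)=2.08-2.88+0.70<0.$$
We contradict Criterion \ref{crit} by showing that $\dl_\gamma(u)\ge0$ for all $\gamma$.

Apply \eqref{eq:sine} to the seven chords, and group the terms according to the lift $\tilde\gamma$. A lift that contributes meets $\Pi$, and hence meets exactly two of its five sides. Put $k:=\cosh\frac14<1.04$. By Fact \ref{fact}.(1), at each of these two sides $\sin\theta\cosh r$ lies in $[1/k,k]$. A side with coefficient $1.04$ therefore contributes more than $1$, and a side with coefficient $-0.96$ contributes more than $-1$. The total contribution of $\tilde\gamma$ is thus positive if it meets $01$ or $12$.

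Otherwise both sides are among $23,34,40$. If one of them is $23$, then $\tilde\gamma$ runs through the hexagon $023$ from $23$ to $03$, crossing $13$ on the way. Both ends of this segment are within $1/4$ of the line $3$. By convexity of the distance to a line, so is the crossing point. If the two sides are $34$ and $40$, the same argument shows that $\tilde\gamma$ crosses $14$ within $1/4$ of the line $4$. In both cases the crossing has $r\ge5/2$ and $\sin\theta\ge1/k$. It contributes at least $0.35\cosh(5/2)/k>2$, which outweighs the two sides.
\end{proof}

\subsection{Counting}
By symmetry, Lemma \ref{lem:pent} also shows that the waist of $42$ is near $2$, or the waist of $41$ is near $1$. The waist of $14$ is not near both ends. Therefore \emph{the waist of $13$ is near $3$, or the waist of $24$ is near $2$.}

Each arc $e$ of $\tau_0$ has a flip $e'$, with one end in each of the two hexagons adjacent to $e$. Say that such a hexagon \emph{claims} $e$ if the waist of $e'$ is near the end lying in it. Each arc is claimed at most once.

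Now $13$ and $24$ are the flips of $02$ and $03$, and their ends on $3$ and $2$ lie in the hexagon $023$. So every hexagon claims at least one out of any two of its arcs, and hence claims at least two arcs. There are $2N/3$ hexagons, which gives $4N/3\le N$. This contradiction proves Theorem \ref{thm:main} for large surfaces.

\section{Proof of Theorem \ref{thm:main} for small surfaces}\label{sec:small}

The orientable cases are \cite[Theorem 1.3]{gue}. For the other two we use Section \ref{sec:arcs}, and we place the waist of every arc other than the mirrors at its midpoint. The symmetry in Lemma \ref{lem:phi} has two consequences.
\begin{itemize}
\item If $ij$ lifts a mirror, then $\Phi_{ij}\in\operatorname{span}(v_i,v_j)$.
\item If $ij$ lifts a reversed arc, then $\Phi_{ij}\perp v_i+v_j$. Hence $L(ij,p)$ is $\cosh r$ times its value at the midpoint, where $r$ is the distance from $p$ to the midpoint.
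\end{itemize}

\subsection{The two-holed projective plane}
There are two mirrors $\beta,\gamma$. They cut $S$ into a quadrilateral $1234$, in which $12,34$ lift $\beta$ and $32,14$ lift $\gamma$. The diagonals $13,24$ lift reversed arcs $\alpha,\alpha'$ with a common midpoint $o$. There are five walls: $\{\beta,\gamma\}$, and four that consist of a diagonal and a mirror.

With $w_i$ as in Lemma \ref{lem:four}, write
$$w_1=o+\va,\quad w_2=o+\vb,\quad w_3=o-\va,\quad w_4=o-\vb,$$
where $\va,\vb$ lie in the Euclidean plane $o^\perp$. On each side $ij$, take the waist represented by $w_i-w_j$. The two lifts of each mirror then give the same waist, because the half-turn about $o$ lifts $\iota$. Lemma \ref{lem:four} and \eqref{eq:wall} settle the wall $\{\beta,\gamma\}$.

The other four walls differ only by relabeling. So let $L:=L_{\{\alpha,\beta,\gamma\}}$, and let $\delta$ be the flip of $\beta$ in this triangulation. We must show that $L(\f_\p(\delta))>1$.

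Let $a,b>1$ be the norms of $\va,\vb$, and let $\theta\in(0,\pi)$ be their angle. Put $c:=ab\cos\theta$, $d_\pm:=\|\va\pm\vb\|$ and $d:=d_++d_-$. Since $\Phi_{13}=\Phi_{12}-\Phi_{32}$ is orthogonal to $o$, we can write
$$\Phi_{32}=xw_3-yw_2,\qquad\Phi_{12}=(x+z)w_1-(y+z)w_2.$$
The conditions $L=1$ on the strips along $\beta,\gamma,\alpha$ read
\begin{align*}
x(a^2-c)+y(b^2-c)+zd_-^2&=d_-,\\
x(a^2+c)+y(b^2+c)&=d_+,\\
2xa^2+z(a^2-c)&=a.
\end{align*}
Eliminating $y$ and then $x$, and using $d_+-d_-=4c/d$, we get
$$z\,(a^2+b^2)\,b^2\sin^2\theta=c\,\Big(d-\frac{4b^2}{d}-\frac{a^2-b^2}{a}\Big).$$
Introduce
$$e:=\frac{a^2-b^2}{a^2+b^2},\qquad q:=\frac{d_+d_-}{a^2+b^2},\qquad\mu:=\frac{2a}d,\qquad G:=\mu(q+e)-e.$$
As $d^2=2(a^2+b^2)(1+q)$, the previous equation says that $z=G\cos\theta/(b\sin^2\theta)$. Also $q^2=\sin^2\theta+e^2\cos^2\theta$, so $\max(\sin\theta,|e|)\le q\le1$. Finally $\mu^2=(1+e)/(1+q)\le1$. It follows that
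$$1\ge G\ge\mu^2(q+e)-e=\frac{q+e^2}{1+q}\ge\frac{\sin\theta}2.$$

The segment $[\va,\vb]$ meets the open unit disk, since it contains the chord $12$ in the Klein model. As $b>1$, the angle $\varphi$ of the triangle $(0,\va,\vb)$ at $\vb$ is acute; equivalently, $b-a\cos\theta>0$. The third equation now gives
\begin{equation}\label{eq:x}
2ax=1-G+G\,\frac{b-a\cos\theta}{b\sin^2\theta}\ \ge\ \frac{b-a\cos\theta}{2b\sin\theta}.
\end{equation}

Let $\rho=b\sin\varphi<1$ be the distance from $0$ to the line through $\va,\vb$. Let $\nu\in o^\perp$ be the unit vector with $\langle\nu|\va\rangle=\langle\nu|\vb\rangle=\rho$. The unit normal to the chord $12$ pointing towards $3$ is $n=-(\nu+\rho o)/\sqrt{1-\rho^2}$. The arc $\delta$ lifts to the chord joining $3$ to its reflection $3'$ in $12$. Its midpoint is represented by $n$, and by symmetry $\Phi_{33'}=\Phi_{32}-\Phi_{3'2}=2\langle\Phi_{32}|n\rangle n$. Using $b>1$ and \eqref{eq:x}, we conclude that
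$$L(\f_\p(\delta))=\frac{4x\rho}{\sqrt{1-\rho^2}}>4xb\tan\varphi=\frac{4x\,ab\sin\theta}{b-a\cos\theta}\ge1.$$

\subsection{The one-holed Klein bottle}
There is one mirror $\beta$ and a sequence of reversed arcs $(\alpha_n)_{n\in\mathbb Z}$. The triangulations are the $\{\beta,\alpha_{n-1},\alpha_n\}$ and those obtained from them by flipping $\beta$. At a wall $\{\alpha_{n-1},\alpha_n\}$, all four sides of the quadrilateral are reversed arcs. Lemma \ref{lem:four} therefore settles these walls, for any waist on $\beta$. It remains to treat the walls $\{\beta,\alpha_n\}$.

The complement of $\beta$ is an annulus. Its universal cover is invariant under the group generated by two half-turns, which permutes its boundary lines transitively. In suitable coordinates, with time first, these lines have normals
$$\big(\sigma\cosh n\ell,\ \sigma\sinh n\ell,\ \sqrt{1+\sigma^2}\big),\qquad\big(\sigma\cosh t_n,\ \sigma\sinh t_n,\ -\sqrt{1+\sigma^2}\big),$$
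where $\sigma,\ell>0$ and $t_n=t_0+n\ell$. After reindexing we may assume that $0\le t_0\le\ell/2$. Call $i,j$ the lines of the first family with $n=1,0$ respectively, and call $k_n$ the lines of the second family. Then $ij$ lifts $\beta$, while $ik_n$ lifts $\alpha_{n-1}$ and $jk_n$ lifts $\alpha_n$. If $\ell_n,\ell_\beta$ denote the lengths of $\alpha_n,\beta$, then
$$\sinh\tfrac{\ell_n}2=\sigma\cosh\tfrac{t_n}2,\qquad\lambda_\beta:=\cosh\tfrac{\ell_\beta}2=\sigma\sinh\tfrac\ell2.$$
Put $\lambda_n:=\cosh\frac{\ell_n}2$ and $c_n:=\cosh\ell_n=1+\sigma^2+\sigma^2\cosh t_n$.

On $\beta$, choose the waist represented by $v_i/\sinh\frac{\ell_{-1}}2-v_j/\sinh\frac{\ell_1}2$. This is the point given by Lemma \ref{lem:four} for the diagonals $ik_0,jk_1$, and by symmetry it is the same on both lifts of $\beta$. The wall $\{\beta,\alpha_0\}$ is therefore settled. By \eqref{eq:pK}, the distance $r$ from this waist to the midpoint of $\beta$ satisfies
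$$\tanh r=\tanh\tfrac{t_0}2\,\tanh\tfrac\ell2\,\tanh\tfrac{\ell_\beta}2,\qquad\text{so}\quad r\le t_0/2.$$

Let $L$ be a linear form with $L(\f_\p(\beta))=1$, and put $L_n:=L(\f_\p(\alpha_n))$. Write $\Phi_{ij}=M(v_i-v_j)-P(v_i+v_j)$. The condition on $\beta$ reads
$$M+\kappa P=M_0,\qquad\text{where }M_0:=\frac1{2\lambda_\beta\cosh r},\quad\kappa:=\tanh\tfrac{\ell_\beta}2\tanh r\in[0,1).$$
Since $\alpha_n$ is reversed, $\langle\Phi_{jk_n}|v_{k_n}\rangle=-\lambda_nL_n$. Likewise $\langle\Phi_{ik_n}|v_{k_n}\rangle=-\lambda_{n-1}L_{n-1}$. Pairing $\Phi_{ij}=\Phi_{ik_n}-\Phi_{jk_n}$ with $v_{k_n}$ gives
$$\lambda_nL_n-\lambda_{n-1}L_{n-1}=M(c_n-c_{n-1})+P(c_n+c_{n-1}).$$
Define
$$\eta_n:=\frac{c_n-c_{n-1}}{c_n+c_{n-1}},\qquad R_n:=\frac1{2(\lambda_n+\lambda_{n-1})},\qquad Q_n:=(M_0-R_n)\frac{\eta_n}{1-\kappa\eta_n}.$$
As $c_n=2\lambda_n^2-1$, the identity becomes
$$\lambda_n(L_n-1)-\lambda_{n-1}(L_{n-1}-1)=(c_n+c_{n-1})(1-\kappa\eta_n)(P+Q_n).$$
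If $L_{n-1}=L_n=1$, then $P=-Q_n$, and $L_{n+1}>1$ is equivalent to $Q_n<Q_{n+1}$. We know this inequality for $n=0$, and must prove it for all other $n$.

The sequence $c_n$ is strictly log-convex. So $\eta_n$ is strictly increasing, and so is $\eta_n/(1-\kappa\eta_n)$. Also $\eta_0\le0<\eta_1$. From $\lambda_0\le\lambda_{-1}\le\lambda_1\le\lambda_{-2}\le\cdots$ we get
$$R_1\ge R_2\ge\cdots,\qquad R_0\ge R_1\ge R_{-1}\ge R_{-2}\ge\cdots.$$
Moreover $M_0>R_1$, because
$$\lambda_1>\sigma\cosh\tfrac{t_0+\ell}2>\sigma\sinh\tfrac\ell2\cosh\tfrac{t_0}2\ge\lambda_\beta\cosh r.$$
Thus $Q_n$ is positive and strictly increasing for $n\ge1$, and negative and strictly increasing for $n\le-1$. Finally, $Q_{-1}<Q_0$: either $M_0\le R_0$ and $Q_0\ge0$, or $0<M_0-R_0\le M_0-R_{-1}$ and $|Q_0|<|Q_{-1}|$. This completes the proof of Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:env}}\label{sec:env}

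Now $S$ and $g$ are arbitrary. Given a linear form $L$, put $m(ij):=\min_{p\in ij}L(ij,p)$. Call a chord or an arc \emph{tight} if $m=1$ on it. Since $y''=y$, the minimum on a tight chord is attained at a single point.

\subsection{From local to global}
For a filling cell $\sigma$, let $\mathcal A_\sigma$ be the finite set consisting of the arcs of $\sigma$ and the diagonals of the complementary polygons. The lifts of these arcs are exactly the chords that cross no lift of an arc of $\sigma$.

\begin{lemma}\label{lem:global}
Suppose that $m\ge1$ on $\mathcal A_\sigma$.
\begin{enumerate}
\item The tight arcs of $\mathcal A_\sigma$ are pairwise disjoint.
\item If all arcs of $\sigma$ are tight, then $m>1$ on every arc outside $\mathcal A_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $13$ and $24$ be crossing chords. The cyclic order shows that a chord crossing one of the four sides also crosses $13$ or $24$.

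(1) If $13$ and $24$ lift arcs of $\mathcal A_\sigma$, then so do the four sides. By Lemma \ref{lem:four}, they cannot both be tight.

(2) We show by induction on $n\geq1$ that $m>1$ on every chord $24$ crossing exactly $n$ lifts of arcs of $\sigma$. Let $13$ be one of these lifts. The lifts are pairwise disjoint, so any lift crossing a side also crosses $24$. Moreover $13$ crosses no side. Each side therefore crosses fewer than $n$ lifts, and has $m\ge1$ by hypothesis or by induction. Since $13$ is tight, Lemma \ref{lem:four} gives $m(24)>1$.
\end{proof}

\subsection{The waists of a triangulation}
Identify each arc of $\tau$ with an interval, by arclength. For $\p\in\prod_{\alpha\in\tau}\alpha$, let $L_\p$ be the linear form equal to $1$ on the basis $(\f(\alpha,p_\alpha))_{\alpha\in\tau}$. Then
$$L_\p(\f(\alpha,s))=\cosh(s-p_\alpha)+k_\alpha(\p)\sinh(s-p_\alpha),$$
where $k_\alpha$ is continuous. Consider the map sending each coordinate $p_\alpha$ to the point of $\alpha$ closest to $p_\alpha-k_\alpha(\p)$. By Brouwer's theorem it has a fixed point $\p$. There, $k_\alpha(\p)(s-p_\alpha)\ge0$ for all $s\in\alpha$. Hence each $\alpha\in\tau$ is tight, with its minimum at $p_\alpha$. As $\mathcal A_\tau=\tau$, Lemma \ref{lem:global}.(2) gives the existence statement and the strict inequalities in Theorem \ref{thm:env}.(1).

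Suppose that $\p'$ is another solution. Then $L_\p-L_{\p'}$ is nonpositive on $\f(\alpha,p_\alpha)$ and nonnegative on $\f(\alpha,p'_\alpha)$. So it vanishes on $\f(\alpha,q_\alpha)$ for some $q_\alpha\in\alpha$. These $N$ vectors form a basis, so $L_\p=L_{\p'}$. The uniqueness of the minima gives $\p=\p'$.

\subsection{The envelope}
Fix $u\in\C$. With the product topology, the systems of waists form a compact space. We first check that $\p\mapsto F_\p(u)$ is continuous at any given $\p_0$.

Let $B\subset\C$ be a closed Euclidean ball of center $u$ and radius $\varepsilon$. The compact set $\Psi_{\p_0}^{-1}(B)$ involves only finitely many arcs. For $\p$ close to $\p_0$, the map $h:=\Psi_\p\circ\Psi_{\p_0}^{-1}$ therefore moves the points of $B$ by less than $\varepsilon$. Brouwer's theorem, applied to $w\mapsto u+w-h(w)$, gives $w\in B$ with $h(w)=u$. Then $F_\p(u)=F_{\p_0}(w)$, and continuity follows by letting $\varepsilon\to0$.

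Choose $\p$ maximizing $F_\p(u)$, and let $\sigma$ be the filling cell supporting $\Psi_\p^{-1}(u)$. The unit strips along the arcs of $\mathcal A_\sigma$, with all possible waists, form a compact set $\U_\sigma$. Its convex hull is compact, and avoids $0$ because every strip lengthens $\partial S$. Each vector of the convex cone spanned by $\U_\sigma$ thus has an expression in $\U_\sigma$ of maximal weight. This maximal weight $F_\sigma$ is homogeneous and superadditive, hence concave.

The cells containing $\sigma$ have their vertices in $\mathcal A_\sigma$. By Proposition \ref{prop:dgk}, $u$ is therefore interior to the cone spanned by $\U_\sigma$. So there is a linear form $L\ge F_\sigma$ with $L(u)=F_\sigma(u)$. In particular $m\ge1$ on $\mathcal A_\sigma$.

An expression of $u$ in $\U_\sigma$ of weight $F_\sigma(u)$ uses only strips on which $L=1$. By Lemma \ref{lem:global}.(1), its arcs form a cell, and each of them occurs with a single waist. This cell is filling: otherwise some closed geodesic $\gamma$ would avoid its arcs, giving $\dl_\gamma(u)=0$. Consequently $F_\sigma(u)=F_{\p'}(u)$ for some $\p'$, and
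$$F_\p(u)\le F_\sigma(u)=F_{\p'}(u)\le F_\p(u).$$
The expression of $u$ given by $\Psi_\p$ thus also has weight $L(u)$, which forces every arc of $\sigma$ to be tight. By Lemma \ref{lem:global}.(2), $L\ge1$ on all of $\U$, and every tight arc belongs to $\mathcal A_\sigma$.

It follows that every expression of $u$ has weight at most $L(u)=F_\p(u)$. Equality holds only if it uses tight arcs with their minimizing waists. The tight arcs form a cell, so these strips are linearly independent. The expression of maximal weight is therefore unique, and $F=\max_\p F_\p$. Finally, $F$ is homogeneous, and adding expressions shows that it is superadditive. So $F$ is concave, and Theorem \ref{thm:env} is proved.

\end{document}
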